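\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
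\newcommand{\cU}{\mathcal{U}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ulr}{Ulr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The Ulrich representation type of determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$ be an integral standard determinantal scheme of dimension at least $2$ which is not of minimal degree. In characteristic zero we prove that $X$ is strictly Ulrich wild. Nothing is assumed on the size of the defining matrix, on the degrees or the generality of its entries, or on the singularities of $X$. In positive characteristic we prove the same under an extra condition which holds whenever $X$ is normal. This strengthens the main theorem of Kleppe and Mir\'o-Roig, and it settles a conjecture of Faenzi and Pons-Llopis for standard determinantal varieties in characteristic zero.
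\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study how many Ulrich sheaves live on a standard determinantal variety, that is, on an integral subscheme $X\subset\PP^n$ of codimension $c$ whose ideal is generated by the maximal minors of a homogeneous $t\times(t+c-1)$ matrix. A variety is called wild if it carries families of arbitrarily large dimension of indecomposable arithmetically Cohen-Macaulay (ACM) sheaves, and Ulrich wild if these sheaves can be chosen Ulrich. It is strictly Ulrich wild if, even more, the representations of a wild quiver embed fully faithfully among its Ulrich sheaves.

Kleppe and Mir\'o-Roig proved that a \emph{general} standard determinantal scheme of dimension at least $2$ is wild when the degrees of the entries satisfy certain inequalities (\cite{KM}; Theorem 3.13), and they expected the inequalities to be superfluous. For general matrices of \emph{linear} forms they obtained Ulrich wildness for certain values of $(t,c,n)$, and they conjectured it outside a short list (\cite{KM}; Conjecture 6.1). For entries of arbitrary degrees they posed as a problem the existence of a single Ulrich sheaf.

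Faenzi and Pons-Llopis \cite{FPL} showed that all reduced ACM schemes of positive dimension are wild, with a few exceptions. Their sheaves are in general not Ulrich, and their functor is in general not fully faithful. They conjectured that every variety of dimension at least $2$ which is not of minimal degree is strictly Ulrich wild (\cite{FPL}; Conjecture 1). Some restriction is needed here, since Anghel \cite{An} has found smooth complex surfaces without Ulrich bundles.

Our main result (Theorem \ref{main}) says that \emph{in characteristic zero every standard determinantal variety of dimension at least $2$ which is not of minimal degree is strictly Ulrich wild}. The same holds in positive characteristic as soon as one integral curve section of $X$ is not a rational cuspidal curve, in particular when $X$ is normal. So the inequalities and the generality assumption of \cite{KM} both disappear, while ACM sheaves are replaced by Ulrich sheaves. The case $t=1$ is allowed, so singular hypersurfaces and complete intersections are included.

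The paper is arranged as follows. Section 2 recalls the definitions and the results that we quote. In Section 3 we obtain Ulrich sheaves as kernels of matrices acting on a ``root'' of $X$. In characteristic $p$ the Frobenius provides a root, and the key point is an inequality which holds above a threshold depending only on the dimension and the degree of $X$ (Proposition \ref{stable}). In Section 4 we give a criterion for strict Ulrich wildness, based on twisting by line bundles on curve sections, and we verify it in characteristic $p$. In Section 5 we use the determinantal equations to lift the Frobenius root to characteristic zero, and we prove the main theorem. Section 6 describes what is left open.

Several ingredients come from earlier work. Line bundles on $(\PP^1)^d$ were used by Eisenbud and Schreyer \cite{ES} to build supernatural bundles. Ma \cite{Ma} and Iyengar, Ma and Walker \cite{IMW} combined them with the Frobenius to get sheaves which are Ulrich in the limit, and Pine \cite{Pi} used Frobenius direct images to construct Ulrich bundles on smooth surfaces. Passing from sheaves to quiver representations and determinantal theta functions is in the spirit of \cite{AK}. The use of determinants to separate simple modules over a free algebra is close to \cite{KV}. Our lifting relies on generalized Clifford matrices, with which Herzog, Ulrich and Backelin \cite{HUB} produced Ulrich modules on complete intersections.

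\vskip 2mm
\noindent\underline{Notation.} The field $K$ is algebraically closed, $R=K[x_0,\dots,x_n]$ and $\PP^n=\Proj(R)$. A \emph{variety} is an integral closed subscheme $X\subset\PP^n$. We write $d$ for its dimension, $e$ for its degree and $A=R/I(X)$. It is of \emph{minimal degree} if $e-1$ is its codimension in its linear span. A \emph{curve section} is a one-dimensional intersection $X\cap\Lambda$ with a linear space $\Lambda$ of codimension $d-1$. We set $\ext^i=\dim\Ext^i$.

\section{Background and preparatory results}

\begin{definition}
A subscheme $X\subset\PP^n$ of codimension $c$ is \emph{standard determinantal} if $I(X)$ is generated by the maximal minors of a $t\times(t+c-1)$ matrix $\cA=(f_{ij})$, $t\ge1$, where $f_{ij}$ is zero or a form of degree $a_j-b_i$.
\end{definition}

Such a scheme is ACM, because the Eagon--Northcott complex resolves $A$. We need Kempf's description of this complex (see \cite{We}; Section 6.1).

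\begin{proposition}\label{kempf}
Let $X$ be standard determinantal, and let $\cK$ be the Koszul complex of the sections $\sum_if_{ij}u_i$, $1\le j\le t+c-1$, of $\cO(1)$ on $\PP^{t-1}_R=\Proj R[u_1,\dots,u_t]$. Then $\mathrm{R}\Gamma(\cK)$ is represented by the Eagon--Northcott complex of $\cA$. Hence $\mathrm{R}\Gamma(\cK)\cong A$.
\end{proposition}

A coherent sheaf $\cU$ on a variety $X$ is \emph{Ulrich} if $\Hl^*(X,\cU(-i))=0$ for $1\le i\le d$. Equivalently, $\pi_*\cU$ is trivial for a finite linear projection $\pi:X\to\PP^d$ (\cite{ESW}; Proposition 2.1). Thus $\cU$ is given by the vector space $\Hl^0(\cU)$ and the matrices of linear forms through which the remaining coordinates act on $\pi_*\cU$. It follows that Ulrich sheaves form an abelian category $\Ulr(X)$ of finite length, closed under extensions. The subobjects of $\cU$ correspond to the subspaces of $\Hl^0(\cU)$ preserved by the coefficients of those matrices. The simple objects of $\Ulr(X)$ will be called \emph{stable}.

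\begin{definition}
$X$ is \emph{strictly Ulrich wild} if there is an exact fully faithful functor from the finite dimensional representations of the Kronecker quiver with three arrows to $\Ulr(X)$.
\end{definition}

This implies the other notions of wildness mentioned above (\cite{FPL}; Section 2).

\begin{proposition}[\cite{FPL}; Theorem A]\label{pair}
Let $\cF_1,\cF_2$ be Ulrich sheaves on $X$ with $\End(\cF_i)=K$ and $\Hom(\cF_1,\cF_2)=\Hom(\cF_2,\cF_1)=0$. If $\ext^1(\cF_1,\cF_2)\ge3$, then $X$ is strictly Ulrich wild.
\end{proposition}

The conditions on $\End$ and $\Hom$ hold for non-isomorphic Ulrich sheaves of rank one. Call two non-isomorphic stable Ulrich sheaves \emph{adjacent} if $\Ext^1$ between them is non-zero in at least one direction.

\begin{lemma}\label{adjacent}
If some stable Ulrich sheaf $\cG_0$ is adjacent to infinitely many others, then $X$ is strictly Ulrich wild.
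\end{lemma}
\begin{proof}
We treat the case where $\Ext^1(\cG_0,\cG_j)\ne0$ for five distinct stable sheaves $\cG_1,\dots,\cG_5$ other than $\cG_0$; the opposite case is dual. Let $\cF_1$ be a non-split extension of $\cG_0$ by $\cG_5$. Let $\cF_2$ be an extension of $\cG_0$ by $\cG=\cG_1\oplus\dots\oplus\cG_4$ whose four components are non-split. Both have $\cG_0$ as their only stable quotient, and their other composition factors are all distinct. This gives the conditions on $\End$ and $\Hom$ in Proposition \ref{pair}. The map $\Ext^1(\cG_0,\cG)\to\Ext^1(\cG_0,\cF_2)$ has a one-dimensional kernel, and $\Ext^1(\cG_0,\cF_2)\to\Ext^1(\cF_1,\cF_2)$ is injective because $\Hom(\cG_5,\cF_2)=0$. So $\ext^1(\cF_1,\cF_2)\ge3$.
\end{proof}

The next result comes from the theory of matrix semi-invariants. It holds in every characteristic; see the introduction and the main theorem of \cite{IQS}.

\begin{proposition}\label{blowup}
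Let $\cB\subset\Hom(V,V')$ be a linear subspace, where $\dim V=\dim V'<\infty$. If $\dim\cB U\ge\dim U$ for all subspaces $U\subset V$, then for some $s\ge 1$ there is an $s\times s$ matrix with entries in $\cB$ which defines a bijection $V^s\to V'^s$.
\end{proposition}

An integral curve $C$ is \emph{rational cuspidal} if its normalization is a bijection $\PP^1\to C$. We will consider the following condition.
\begin{equation}
X \text{ has an integral curve section which is not rational cuspidal.}\tag{N}
\end{equation}

\begin{remark}\label{normal}
The curve sections of an ACM variety with $h$-vector $(h_i)$ have arithmetic genus $\sum_{i\ge2}(i-1)h_i$, which is positive unless $X$ is of minimal degree. By Bertini's theorem, a normal ACM variety which is not of minimal degree therefore satisfies (N).
\end{remark}

\section{Ulrich sheaves from roots of a variety}

In Sections 3 and 4, $X$ is an ACM variety of dimension $d\ge2$. We fix an integral curve section $C_0$, taken as in (N) when (N) holds. We choose coordinates so that $C_0=X\cap V(x_2,\dots,x_d)$ and $A$ is finite over $P=K[x_0,\dots,x_d]$. Then $A/(x_2,\dots,x_d)$ is a domain, and $A$ has a $P$-basis of $e$ elements of degrees between $0$ and $e-1$.

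\begin{definition}
A \emph{$q$-root} of $X$ is a non-zero graded $R$-module $M$ which has a finite $P$-basis in degrees between $0$ and $e-1$, and which is killed by $f(x_0^q,\dots,x_n^q)$ for all $f\in I(X)$.
\end{definition}

Suppose that $q$ is a power of $\operatorname{char}K=p>0$. Taking $q$-th roots of the coefficients of the equations of $X$ gives a variety $X'$ with the same properties as $X$. Its coordinate ring $A'$ is a $q$-root of $X$, which we call the \emph{Frobenius root}.

\begin{construction}\label{constr}
Let $\Pi=(\PP^1)^d$, with $\ZZ^d$-graded coordinate ring $Q=K[y_1,z_1,\dots,y_d,z_d]$, and put $\one=(1,\dots,1)$. The identity $\sum_{i=0}^d x_i\lambda^i=\prod_k(y_k+\lambda z_k)$ defines a map $P\to Q$ and a finite flat morphism $\Pi\to\PP^d$ of degree $d!$. Given a $q$-root $M$, let
$$Y=\Pi\times_{\PP^d}\Proj(R/\operatorname{ann}M),$$
and let $\cM$ be the pull-back of $\widetilde M$ to $Y$. Let $g:Y\to X$ be the second projection followed by $(x_i)\mapsto(x_i^q)$. It is finite, and $g^*\cO_X(1)=\cO_Y(q\one)$. If the $P$-basis of $M$ has degrees $j_h$, the direct image of $\cM$ on $\Pi$ is $\bigoplus_h\cO_\Pi(-j_h\one)$.

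Fix a constant $0<\kappa<1/2$, to be chosen in Lemma \ref{numerics}, and put $\nu=\lfloor\sqrt q\rfloor$. We take $q$ so large that $e\le\nu\le\kappa q-2e$. For $1\le k,l\le d$ set
$$\varepsilon^0_k=\nu,\qquad \varepsilon^l_l=\lfloor q/2\rfloor,\qquad \varepsilon^l_k=\lfloor\kappa q\rfloor\ \ (k\ne l),\qquad\delta^l=\varepsilon^l-\varepsilon^0.$$
For $0\le l\le d$ define
$$\cN_l=\cO_Y\big(\varepsilon^l+(0,q,\dots,(d-1)q)\big),\qquad \cE_l=g_*(\cM\otimes\cN_l)(1).$$
The $\cE_l$ are Cohen-Macaulay sheaves of dimension $d$ and of equal rank, and they are exact functors of $M$. We give all the $x_i$ degree $\one$. For $l\ge1$, the elements of $B_l=(Q\otimes_PR)_{\delta^l}$ define maps $\cE_0\to\cE_l$.

By a \emph{representation} $W$ we mean finite dimensional vector spaces $W_0,\dots,W_d$ with linear maps $B_l\otimes W_0\to W_l$, $1\le l\le d$. The integer $(k-i)q+\varepsilon^l_k-j_h$ is $\ge0$ for $k\ge i$ and $\le-2$ for $k<i$. So, by the K\"unneth formula, $\cE_l(-i)$ has cohomology only in degree $i-1$ for $1\le i\le d$. We obtain representations $W^1,\dots,W^d$ with
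\begin{equation}\label{Wi}
W^i_l=\Hl^{i-1}(X,\cE_l(-i)),\qquad\dim W^i_l=\sum_h\prod_k\big|(k-i)q+\varepsilon^l_k-j_h+1\big|.
\end{equation}
\end{construction}

In the rest of this section, ``$q$ large'' and $o(1)$ refer to $q\to\infty$ \emph{with bounds depending only on $d$ and $e$}.

\begin{lemma}\label{numerics}
For a suitable $\kappa=\kappa(d)$ and $q$ large, there are positive integers $m_0,\dots,m_d$ with $m_0>m_1+\dots+m_d$ and
\begin{equation}\label{balance}
m_0\dim W^i_0=\sum_{l=1}^dm_l\dim W^i_l\qquad(1\le i\le d).
\end{equation}
\end{lemma}
\begin{proof}
Let $r$ be the rank of $M$ over $P$ and $v_i=\prod_{k\ne i}|k-i|$. By (\ref{Wi}), $\dim W^i_0=r\nu q^{d-1}(v_i+o(1))$, and $\dim W^i_l=rq^d(G_{il}(\kappa)+o(1))$ for $l\ge1$. Here the matrix $G(\kappa)$ is continuous in $\kappa$, and $G(0)$ is diagonal with entries $v_i/2$. Choose $\kappa>0$ so that $G(\kappa)$ is invertible and $G(\kappa)^{-1}v$ has positive coordinates. For $q$ large, (\ref{balance}) then determines positive rational numbers $m_l/m_0$ of order $\nu/q$.
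\end{proof}

Given such integers, put $\cB=\bigoplus_{l\ge1}\Mat_{m_l\times m_0}(B_l)$. An element $\varphi\in\cB$ defines a map $\cE_0^{m_0}\to\bigoplus_{l\ge1}\cE_l^{m_l}$. It also defines a map $\varphi(W):W_0^{m_0}\to\bigoplus_{l\ge1}W_l^{m_l}$ for each representation $W$. The same goes for an $s\times s$ matrix over $\cB$, with $sm_l$ in place of $m_l$. If $V\subset W_0^{m_0}$ is a subspace and $U\subset W_0$ is spanned by the components of its vectors, then
\begin{equation}\label{span}
\cB V=\cB(U^{m_0})=\bigoplus_{l\ge1}(B_lU)^{m_l}.
\end{equation}

\begin{lemma}\label{kernel}
Let $\varphi$ be an $s\times s$ matrix over $\cB$ such that $\varphi(W^1),\dots,\varphi(W^d)$ are bijective. Then $\varphi:\cE_0^{sm_0}\to\bigoplus\cE_l^{sm_l}$ is surjective, and its kernel $\cU_\varphi$ is a non-zero Ulrich sheaf.
\end{lemma}
\begin{proof}
The two-term complex $\varphi$ has no hypercohomology in the twists $-1,\dots,-d$. By Beilinson's theorem its direct image on $\PP^d$ is a sum of shifts of $\cO_{\PP^d}$. So the kernel and the cokernel are Ulrich. The cokernel, twisted by $-1$, has no sections. It is also the direct image of a quotient of a sum of the globally generated sheaves $\cM\otimes\cN_l$, so it is zero. The kernel is non-zero because $m_0>\sum_{l\ge 1} m_l$.
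\end{proof}

To find such matrices we need a combinatorial estimate. Let $0<\eta\le1$. A bipartite graph between finite sets $I$ and $J$ is an \emph{$\eta$-expander} if, for each subset of $I$ of density $u$, its set of neighbours has density $w\ge u+\eta u(1-u)$ in $J$. In a product of graphs, two vertices are joined when they are joined in every factor.

Put $I(a)=\{0,\dots,a\}$ for $a\ge0$ and $I(a)=\{a+1,\dots,-1\}$ for $a\le-2$. Let $\delta>0$, with $a$ and $a+\delta$ both $\ge0$ or both $\le-2$. We denote by $G(a,\delta)$ the graph which joins $\alpha\in I(a)$ to $\gamma\in I(a+\delta)$ when $0\le\gamma-\alpha\le\delta$.

\begin{lemma}\label{expander}
\begin{itemize}
\item[(1)] $G(a,\delta)$ is a $(\delta/s)$-expander, where $s$ is the size of the larger of its two intervals.
\item[(2)] The product of an $\eta$-expander and an $\eta'$-expander is a $(1/\eta+1/\eta')^{-1}$-expander.
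\end{itemize}
\end{lemma}
\begin{proof}
(1) Put $\eta=\delta/s$. If $a\ge0$, a non-empty set $S$ has at least $|S|+\delta$ neighbours, so $w\ge u+\eta(1-u)$. If $a\le-2$, the same count applies to the vertices of $I(a+\delta)$ which are not neighbours of $S$. It shows that either $w=1$, or $S$ has at least $|S|$ neighbours and $w\ge u/(1-\eta)\ge u+\eta u$.

(2) Let $S\subset I\times I'$ have density $u$, and let $f(\alpha)$ be the density of its fibre over $\alpha\in I$. We write $\mathbb E$ for averages, so $u=\mathbb Ef$. For $\phi:I\to[0,1]$, let $\phi^+(\gamma)$ be the maximum of $\phi$ over the neighbours of $\gamma$. Apply the expander inequality to the sets $\{\phi>x\}$ and integrate over $x$. This gives
$$\mathbb E\phi^+\ge\mathbb E\phi+\tfrac\eta2\,\mathbb E_{\alpha,\alpha'}|\phi(\alpha)-\phi(\alpha')|\ge\mathbb E\phi+\eta\Var\phi.$$
The fibre over $\gamma$ of the set of neighbours of $S$ has density at least $(f+\eta'f(1-f))^+(\gamma)\ge f^+(\gamma)$. Hence $w-u\ge\eta'\,\mathbb E(f(1-f))$ and $w-u\ge\eta\Var f$. We conclude because $\mathbb E(f(1-f))+\Var f=u(1-u)$.
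\end{proof}

\begin{proposition}\label{stable}
Let $M$ be the Frobenius root and let $q$ be large. For $1\le i,l\le d$ we have $B_lW^i_0=W^i_l$, and every subspace $0\ne U\subsetneq W^i_0$ satisfies
$$w:=\frac{\dim B_lU}{\dim W^i_l}\ >\ \frac{\dim U}{\dim W^i_0}=:u.$$
\end{proposition}
\begin{proof}
Put $\delta=\delta^l$ and $\mu_k=(k-i)q+\nu$, and let $\theta_1,\dots,\theta_e$ be the $P$-basis of $A'$. We use \v{C}ech monomials and omit the powers of the $y_k$. Then $W^i_0$ has the basis $z^\alpha\theta_h$ with $\alpha\in\prod_kI(\mu_k-j_h)$, and $W^i_l$ has the analogous basis with $\mu+\delta$ in place of $\mu$. An element of $B_l$ acts by multiplication, after which the monomials outside the allowed range are deleted.

In all the graphs below the intervals have at most $dq$ elements, and the parameter $\delta$ is at least $\kappa q/2$. By Lemma \ref{expander}, their products are $\eta$-expanders for $\eta=\kappa/(2d^2)$. We distinguish two cases.

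\vskip 2mm
\noindent\underline{Case a:} $\min(u,1-u)\le1/(3e)$. Order the monomials first by $h$ and then lexicographically. Consider the smallest monomials of the non-zero elements of $U$ and of $B_lU$, and let $u_h$ and $w_h$ be their densities among the monomials of index $h$. Multiplication by a monomial of $Q_\delta$ preserves the order of the monomials which it does not kill. So the graph $\prod_kG(\mu_k-j_h,\delta_k)$ gives
$$w_h\ge u_h+\eta u_h(1-u_h).$$
For $U=W^i_0$ this proves the first assertion. Each index $h$ accounts for a fraction $(1+o(1))/e$ of either basis. If $0<u\le1/(3e)$, then all $u_h\le1/2$, and
$$w\ge(1-o(1))(1+\eta/2)u>u.$$
If $0<1-u\le1/(3e)$, then all $u_h\ge1/2$, and
$$1-w\le(1+o(1))(1-\eta/2)(1-u)<1-u.$$

\vskip 2mm
\noindent\underline{Case b:} $1/(3e)\le u\le1-1/(3e)$. Setting $y_k=1$ and $z_k=0$ for all $k\ne i$ turns $Q\otimes_PA'$ into the domain
$$\bar A=A'/(x_2,\dots,x_d)=\bigoplus_hK[y_i,z_i]\theta_h.$$
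Write $v\in W^i_0$ as $\sum_\beta z^\beta v_\beta$, where $\beta\in\ZZ^{d-1}$ collects the exponents of the $z_k$ with $k\ne i$, and $v_\beta\in\bar A_\nu$. The lexicographically smallest $\beta$ with $v_\beta\ne0$ is the \emph{leading exponent} of $v$, and $v_\beta$ is its \emph{leading coefficient}. We do the same in $W^i_l$, where the coefficients lie in $\bar A_{\nu+\delta_i}$. The dimension of a subspace is the sum over $\beta$ of the dimensions of its spaces of leading coefficients.

Put $J=\prod_{k\ne i}I(\mu_k)$ and $J'=\prod_{k\ne i}I(\mu_k+\delta_k-e)$. For each $h$, the ranges of $\beta$ in $W^i_0$ and in $W^i_l$ differ from $J$ and from $J'$, respectively, by a fraction $o(1)$. Hence the leading exponents of $U$ contain a subset $S\subset J$ of density at least $u-o(1)$. In the graph $\prod_{k\ne i}G(\mu_k,\delta_k-e)$, the neighbours of $S$ have density at least $u+\eta u(1-u)-o(1)$ in $J'$.

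Let $\gamma$ be a neighbour of $\beta\in S$ which lies in the range of $W^i_l$ for every $h$. Choose $v\in U$ with leading exponent $\beta$, and let $0\ne a\in\bar A_{\delta_i}$, written in the basis $\theta_h$. Since $0\le\gamma_k-\beta_k\le\delta_k-e$, the expression $z^{\gamma-\beta}a$ can be homogenized with the $y_k$, $k\ne i$, to an element of $(Q\otimes_PA')_\delta$. This space is the image of $B_l$. The product of that element with $v$ has leading exponent $\gamma$ and leading coefficient $av_\beta\ne0$. So the leading coefficients of $B_lU$ at $\gamma$ span a space of dimension at least $\dim\bar A_{\delta_i}$. As $\nu/\delta_i=o(1)$, this is $(1-o(1))\dim\bar A_{\nu+\delta_i}$. Summing over $\gamma$ we get $w\ge u+\eta u(1-u)-o(1)>u$.
\end{proof}

\begin{corollary}\label{phi0}
There is $q_0(d,e)$ with the following property. If $M$ is the Frobenius root and $q\ge q_0(d,e)$, then, after multiplying the $m_l$ by a common factor, some $\varphi_0\in\cB$ is bijective on $W^1,\dots,W^d$. Moreover, $\varphi_0$ is not bijective on any non-zero proper subrepresentation of a $W^i$.
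\end{corollary}
\begin{proof}
By (\ref{balance}) and Proposition \ref{stable}, $\sum_l m_l\dim B_lU\ge m_0\dim U$ for $U\subset W^i_0$, with equality only for $U=0$ and $U=W^i_0$. By (\ref{span}), Proposition \ref{blowup} applies to each $W^i$. Take a common multiple of the $d$ resulting sizes and a general matrix of that size. The last assertion follows from the strict inequality.
\end{proof}

\section{A criterion for strict Ulrich wildness}

We fix a $q$-root $M$ and an element $\varphi_0\in\cB$ which is bijective on $W^1,\dots,W^d$. A representation $W$ is \emph{admissible} if $\varphi_0(W)$ is bijective. Admissible representations form an abelian category, and the words \emph{simple} and \emph{composition factor} will refer to this category.

Let $\psi_1,\dots,\psi_b$ be the monomial basis of $\cB$, and let $\FF=K\langle\xi_1,\dots,\xi_b\rangle$ be the free algebra. For $W$ admissible, we make $\widehat W=W_0^{m_0}$ an $\FF$-module by letting $\xi_j$ act as $\varphi_0(W)^{-1}\psi_j(W)$.

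\begin{lemma}\label{modules}
The submodules of $\widehat W$ correspond to the admissible subrepresentations of $W$. Moreover, $\widehat W\cong\widehat{W'}$ implies $W\cong W'$.
\end{lemma}
\begin{proof}
A subspace $V\subset\widehat W$ is a submodule if and only if $\cB V=\varphi_0V$. In that case (\ref{span}) shows that $V=U^{m_0}$ and that $(U,B_1U,\dots,B_dU)$ is admissible. The converse is clear. For the second assertion, apply the first to the graph of an isomorphism.
\end{proof}

Let $\cT$ be the variety of triples $\tau=(\Lambda,p_1,p_2)$, where $C=X\cap\Lambda$ is an integral curve section and $p_1,p_2$ are smooth points of $C$. It is smooth and irreducible, and it dominates $X\times X$. Put
$$\cL_\tau=\cO_C(p_1-p_2),\qquad W^\tau_l=\Hl^0(X,\cE_l(-1)\otimes\cL_\tau).$$
Fix $\tau_0\in\cT$ with $C=C_0$ and $p_1=p_2$. The Koszul complex of $x_2,\dots,x_d$ gives the following facts.
\begin{itemize}
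\item[(K1)] $\Hl^*(\cU(-1)\otimes\cL_{\tau_0})=0$ for every Ulrich sheaf $\cU$.
\item[(K2)] $\Hl^1(\cE_l(-1)\otimes\cL_{\tau_0})=0$, restriction embeds $W^1$ in $W^{\tau_0}$, and the quotient is an iterated extension of copies of $W^2,\dots,W^d$.
\end{itemize}
So there is an open neighbourhood $\cT^0$ of $\tau_0$ on which these $\Hl^1$ vanish and the $W^\tau$ form a family of admissible representations. Restriction to a curve section is exact on Cohen-Macaulay sheaves of dimension $d$. Hence, for $\tau\in\cT^0$ and $\varphi$ as in Lemma \ref{kernel},
\begin{equation}\label{test}
\Hl^0(\cU_\varphi(-1)\otimes\cL_\tau)=\ker\varphi(W^\tau),\qquad\Hl^1(\cU_\varphi(-1)\otimes\cL_\tau)=\coker\varphi(W^\tau).
\end{equation}

Put $N=\dim\widehat{W^\tau}$, fix $D\ge2N^2$, and let $\cP\subset\FF$ be the space of elements of degree at most $D$. For $W$ admissible, consider the polynomial
$$\Delta_W(f)=\det(f\,|\,\widehat W),\qquad f\in\cP.$$
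Let $S$ and $S'$ be non-isomorphic simple representations whose modules have dimension at most $N$. By the density theorem $\FF$ maps onto $\End_K\widehat S\times\End_K\widehat{S'}$. So does $\cP$, because the images of the spaces $\FF_{\le j}$ grow strictly until they stabilize. Thus $\Delta_S$ is irreducible, and it determines $S$. In particular, the irreducible factors of $\Delta_{W^\tau}$, normalized to take the value $1$ at $f=1$, are the polynomials $\Delta_S$ of the composition factors $S$ of $W^\tau$.

Let $L$ be an algebraic closure of $K(\cT)$, and let $\bar\tau\in\cT(L)$ be the generic point. We consider the following condition.
\begin{itemize}
\item[(W)] The coefficients of some normalized irreducible factor of $\Delta_{W^{\bar\tau}}$ over $L$ generate a field of transcendence degree at least $2$ over $K$.
\end{itemize}

\begin{proposition}\label{criterion}
If {\rm(W)} holds, then $X$ is strictly Ulrich wild.
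\end{proposition}
\begin{proof}
By Lemma \ref{adjacent}, it is enough to reach a contradiction from the assumption that each stable Ulrich sheaf is adjacent to only finitely many others.

\vskip 2mm
\noindent\underline{Step 1:} \emph{a family of Ulrich sheaves and their extensions.} We use Higman's linearization trick. For $f\in\cP$ write $f^N=\sum_\omega\lambda_\omega\omega$, where $\omega$ runs over the words of length at most $ND$. Consider the square matrix over $\FF$ which sends a vector $(v_\omega)$ to the vector with entries
$$\sum_\omega\lambda_\omega v_\omega\ \text{ at the empty word},\qquad v_{\xi_j\omega}-\xi_jv_\omega\ \text{ at the word }\xi_j\omega.$$
On any $\FF$-module, its kernel and cokernel are identified with those of $f^N$ through the coordinate of the empty word. Its entries have degree at most $1$. Replacing $1$ by $\varphi_0$ and $\xi_j$ by $\psi_j$, we get a square matrix $\varphi_f$ over $\cB$.

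Let $\cP^0\subset\cP$ be the open set, containing $1$, where $f$ is bijective on all the $\widehat{W^i}$. Lemma \ref{kernel} gives a flat family of Ulrich sheaves $\cU(f)=\cU_{\varphi_f}$ over $\cP^0$. Let $\chi$ have the entry $\varphi_0$ in the row and column of the empty word, and zeros elsewhere. For $f,f'\in\cP^0$, the matrix $\left(\begin{smallmatrix}\varphi_{f'}&\chi\\0&\varphi_f\end{smallmatrix}\right)$ yields an extension
\begin{equation}\label{extension}
0\to\cU(f')\to\cU\to\cU(f)\to0.
\end{equation}
By (\ref{test}), its connecting map
$$\partial_\tau:\Hl^0(\cU(f)(-1)\otimes\cL_\tau)\to\Hl^1(\cU(f')(-1)\otimes\cL_\tau)$$
is, up to sign, the map $\ker f^N\to\coker f'^N$ induced by the identity of $\widehat{W^\tau}$.

\vskip 2mm
\noindent\underline{Step 2:} \emph{the connecting map vanishes for general $f'$.} For a stable sheaf $\cG$, the set of $f$ such that $\cG$ is a composition factor of $\cU(f)$ is constructible. This follows from Chevalley's theorem and the description of $\Ulr(X)$ by matrices. Let $\Sigma_0$ be the set of those $\cG$ for which this set is dense. It is finite, since the $\cU(f)$ have bounded length. By (K1) we may shrink $\cT^0$ so that $\Hl^*(\cG(-1)\otimes\cL_\tau)=0$ for all $\cG\in\Sigma_0$ and $\tau\in\cT^0$.

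Fix any $f\in\cP^0$. Let $\Sigma$ be the finite set formed by $\Sigma_0$, the composition factors of $\cU(f)$, and all the stable sheaves adjacent to one of these. For $f'$ in a dense open subset of $\cP^0$, no composition factor of $\cU(f')$ lies in $\Sigma\setminus\Sigma_0$. No element of $\Sigma_0$ is adjacent to a sheaf outside $\Sigma$. Hence $\cU(f')=\cU_1\oplus\cU_2$, where the factors of $\cU_1$ lie in $\Sigma_0$ and those of $\cU_2$ lie outside $\Sigma$. Then $\Ext^1(\cU(f),\cU_2)=0$, so (\ref{extension}) comes from an extension by $\cU_1$. Therefore $\partial_\tau=0$ for \emph{all} $\tau\in\cT^0$.

\vskip 2mm
\noindent\underline{Step 3:} \emph{the contradiction.} Spread out the composition factor given by (W) over a variety which dominates $\cT^0$. We obtain a family of dimension at least $2$ of distinct irreducible hypersurfaces $Z_S=\{\Delta_S=0\}\subset\cP$, where each $S$ is a composition factor of some $W^\tau$ with $\tau\in\cT^0(K)$. Their union is dense. By a dimension count, a general $f\in\cP^0$ lies on infinitely many of them. Fix such an $f$.

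Let $f\in Z_S$, and write $\widehat S=V'/V''$ with submodules $V''\subset V'\subset\widehat{W^\tau}$. By the Fitting decomposition there is $v\in V'\cap\ker f^N$ whose class $\bar v\in\widehat S$ is non-zero. Since $\cP$ maps onto $\End_K\widehat S$, a general $f'\in Z_S$ satisfies $\bar v\notin f'\widehat S$. The Fitting decomposition also gives $V'\cap f'^N\widehat{W^\tau}=f'^NV'$, and so $v\notin f'^N\widehat{W^\tau}$.

As $Z_S$ runs through infinitely many hypersurfaces, these $f'$ form a dense subset of $\cP$. Each of them which lies in $\cP^0$ has $\partial_\tau\ne0$ for some $\tau\in\cT^0$. This contradicts Step 2.
\end{proof}

For the rest of the section, $M$ is the Frobenius root and $q$, $\varphi_0$ are as in Corollary \ref{phi0}. So the $W^i$ are simple, $\cM=\cO_Y$ and $Y=\Pi\times_{\PP^d}X'$.

The scheme $Y$ is integral. Indeed, it is finite and flat over $\Pi$, and its restriction to the curve $z_2=\dots=z_d=0$ is the integral curve $X'\cap V(x_2,\dots,x_d)$. Hence $Y$ has a single point over the generic point of that curve. This point is regular and lies on every component, and $Y$ is Cohen-Macaulay. Also, since $d\ge2$,
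\begin{equation}\label{H1}
\Hl^1(\cO_Y)=\bigoplus_h\Hl^1(\cO_\Pi(-j_h\one))=0.
\end{equation}

The functor $\cF\mapsto(\Hl^0(Y,\cN_l\otimes\cF))_l$ from coherent sheaves on $Y$ to representations sends $\cO_Y$ to $W^1$ and $g^*\cL_\tau$ to $W^\tau$. Its left adjoint is
$$\Psi(W)=\coker\Big(\bigoplus_{l\ge1}B_l\otimes W_0\otimes\cN_l^{-1}\longrightarrow\bigoplus_{l\ge0}W_l\otimes\cN_l^{-1}\Big),$$
where the map is the difference of the actions of $B_l$ on $W_0$ and on $\cN_l^{-1}$. The functor $\Psi$ is right exact and commutes with base change.

\begin{lemma}\label{Psi}
We have $\Psi(W^1)=\cO_Y$, and $\Psi(W^i)=0$ for $i\ge2$.
\end{lemma}
\begin{proof}
The fibre of $\Psi(W^i)$ at a closed point $x\in Y$ is dual to the space of tuples of linear forms $\lambda_l$ on $W^i_l$ such that $\lambda_l(bv)=b(x)\lambda_0(v)$ for all $b\in B_l$ and $v\in W^i_0$. Since $B_lW^i_0=W^i_l$, such a tuple is determined by $\lambda_0$. Change coordinates on the factors of $\Pi$ so that $x$ lies over $z_1=\dots=z_d=0$. We use the monomial bases and the notation of the proof of Proposition \ref{stable}, with $\delta=\delta^1$.

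Let $v=z^\alpha\theta_h$ be a basis element such that $v'=z_k^{-1}z^\alpha\theta_h$ is also one, for some $k$. Then $y^\delta\cdot v=(y^\delta z_k/y_k)\cdot v'$, so $\lambda_0(v)=0$. In the remaining basis elements all the $\alpha_k$ are minimal.

If $i\ge2$, the first factor contributes an $\Hl^1$, and these remaining elements are killed by $y^\delta$. So $\lambda_0=0$. If $i=1$, they are the elements $y^{\mu-j_h\one}\theta_h$. The relation
$$y^\delta\cdot(y^{\mu-j_h\one}\theta_h)=(y^{\delta-j_h\one}\theta_h)\cdot y^\mu$$
shows that $\lambda_0$ is determined by $\lambda_0(y^\mu)$. Thus $\Psi(W^1)$ is locally cyclic. Its natural map to $\cO_Y$ is onto, because $\cN_0$ is globally generated, so it is an isomorphism.
\end{proof}

\begin{proposition}\label{charp}
If $X$ satisfies {\rm(N)}, then the Frobenius root satisfies {\rm(W)} for every $D\ge2N^2$.
\end{proposition}
\begin{proof}
Write $\bar\tau=(\Lambda,p_1,p_2)$ and $C=X_L\cap\Lambda$. Let $S$ be a simple subrepresentation of $W^{\bar\tau}$. It is defined over a finite extension of $K(\cT)$, and we choose a discrete valuation ring $\fo$ of that extension which dominates $\cO_{\cT,\tau_0}$. Then $S$ extends to a saturated subrepresentation $S_\fo$ of the family $W^\tau$ over $\fo$. Its reduction $S_0$ is a non-zero admissible subrepresentation of $W^{\tau_0}$. We omit the extension of scalars to the residue field, over which the $W^i$ remain simple.

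By adjunction, $\Psi$ does not vanish on any non-zero subrepresentation of $W^{\tau_0}$. By (K2) and Lemma \ref{Psi}, the only simple subrepresentation of $W^{\tau_0}$ is therefore $W^1$. So $W^1\subset S_0$ and $\Psi(S_0/W^1)=0$. We get surjections
$$\cO_Y=\Psi(W^1)\twoheadrightarrow\Psi(S_0)\twoheadrightarrow g^*\cO_{C_0}.$$
By Nakayama's lemma and properness, $\Psi(S_\fo)$ is locally cyclic and $\Psi(S)\to g^*\cL_{\bar\tau}$ is onto. In particular $Z=g(\Supp\Psi(S))$ contains $C$.

We claim that $Z\ne X_L$. Otherwise $\Psi(S_\fo)$ has full support on the integral scheme $Y_\fo$, so it is a line bundle. It is trivial on the special fibre, hence trivial by (\ref{H1}). Thus $g^*\cL_{\bar\tau}$ is trivial on $g^{-1}(C)$. Now $g$ is a finite flat map of degree $d!$ followed by the Frobenius $X'\to X$. Restricting over the Frobenius twist $C'\subset X'_L$ of $C$ and taking norms, we find that $\cL_{\bar\tau}^{\otimes q\cdot d!}$ is trivial. By specialization, $\cO_{C_0}(p-p')^{\otimes q\cdot d!}$ is trivial for all smooth points $p,p'\in C_0$.

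But $C_0$ is not rational cuspidal. So the classes $\cO_{C_0}(p-p')$ have infinite image, either in the Jacobian of the normalization, or in the group $\mathbb G_m$ defined by two points of $\PP^1$ with the same image in $C_0$. These groups have only finitely many points killed by $q\cdot d!$. This proves the claim.

Suppose now that the coefficients of $\Delta_S$ lie in an algebraically closed field $L_1\subset L$ of transcendence degree at most $1$ over $K$. Since $\Delta_S$ determines $S$, the set $Z$ is stable under $\operatorname{Aut}(L/L_1)$, and so it is defined over $L_1$. It has dimension at most $d-1$ and contains $p_1$ and $p_2$. Hence $K(p_1,p_2)$ has transcendence degree at most $1+2(d-1)$ over $K$. This is impossible, because $(p_1,p_2)$ is the generic point of $X\times X$.
\end{proof}

\section{Determinantal varieties of strictly Ulrich wild type}

Up to now we have only used that $X$ is ACM. The determinantal equations enter in the following lemma, which lifts an iterated extension of Frobenius roots to characteristic zero.

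\begin{lemma}\label{lift}
Assume $\operatorname{char}K=0$, and let $\fo$ be a valuation ring of $K$ with residue field $\kk$ of characteristic $p>0$. Let $\cA$ be a homogeneous $t\times(t+c-1)$ matrix over $\fo[x_0,\dots,x_n]$. Assume that it defines standard determinantal varieties $X$ over $K$ and $X_\kk$ over $\kk$, both of codimension $c$ and disjoint from $V(x_0,\dots,x_d)$. Then there is a graded $\fo[x_0,\dots,x_n]$-module $M$, free of finite rank over $\fo[x_0,\dots,x_d]$, such that:
\begin{itemize}
\item[(1)] $M\otimes\kk$ has a finite filtration whose quotients are all isomorphic to the Frobenius $p$-root $A'_\kk$ of $X_\kk$;
\item[(2)] $M\otimes K$ is a $p$-root of $X$.
\end{itemize}
\end{lemma}
\begin{proof}
Write each $f_{ij}$ as a non-empty sum of terms, allowing zero terms. Let $\Omega_j$ index all the terms of the $j$-th column, and let $i(\omega)$ be the row of $\omega\in\Omega_j$. Let $w_\omega$ be the term $\omega$ with its coefficient replaced by a $p$-th root of that coefficient. Then
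$$f_{ij}(x_0^p,\dots,x_n^p)=\sum_{\omega\in\Omega_j,\ i(\omega)=i}w_\omega^p.$$

Let $\zeta$ be a primitive $p$-th root of unity, and order each $\Omega_j$. There are square matrices $\gamma_\omega$, $\omega\in\Omega_j$, over $\ZZ[\zeta]$ such that $\gamma_\omega^p=1$ and $\gamma_\omega\gamma_{\omega'}=\zeta\gamma_{\omega'}\gamma_\omega$ for $\omega<\omega'$. For instance, take the tensor products $E\otimes\dots\otimes E\otimes T\otimes1\otimes\dots\otimes1$, where $E=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ and $T$ is the cyclic permutation matrix with $TE=\zeta ET$. The relation $ab=\zeta ba$ implies $(a+b)^p=a^p+b^p$. Therefore
\begin{equation}\label{clifford}
\sigma_j:=\sum_{\omega\in\Omega_j}w_\omega u_{i(\omega)}\gamma_\omega\quad\text{satisfies}\quad\sigma_j^p=\Big(\sum_{\omega\in\Omega_j}w_\omega^pu_{i(\omega)}^p\Big)\cdot1.
\end{equation}
We view $\sigma_j$ as a complex $\cO(-1)^{r_j}\to\cO^{r_j}$, in degrees $-1$ and $0$, on $\PP^{t-1}$ over $\fo[x_0,\dots,x_n]$. Let $\cK$ be the tensor product of these complexes, and put $M=\Hl^0(\mathrm R\Gamma(\cK))$. Giving $u_i$ the weight $b_i$ makes $\sigma_j$ homogeneous of weight $a_j$, and so makes $M$ graded.

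In $\kk$ we have $\zeta=1$, so the $\gamma_\omega$ become commuting unipotent matrices. In a suitable basis, $\sigma_j\otimes\kk$ is then triangular with all diagonal entries equal to $\sum_if'_{ij}u_i$, where $(f'_{ij})$ is the matrix defining $X'_\kk$. Hence $\cK\otimes\kk$ is filtered by $r=\prod r_j$ copies of the Koszul complex of these sections. By Proposition \ref{kempf}, $\mathrm R\Gamma(\cK\otimes\kk)$ is concentrated in degree $0$ and is filtered by $r$ copies of $A'_\kk$.

Each graded piece of $\mathrm R\Gamma(\cK)$ is a perfect complex over the local ring $\fo$. It follows that each graded piece of $M$ is free of finite rank, and that (1) holds. By Nakayama's lemma, a homogeneous $\kk[x_0,\dots,x_d]$-basis of $M\otimes\kk$ lifts to a basis of $M$. Its degrees lie between $0$ and $e-1$, as $X$ and $X_\kk$ have the same degree.

It remains to see that the maximal minors of $(f_{ij}(x_0^p,\dots,x_n^p))$ kill $M$. Repeat the construction over $\ZZ[\zeta][w_\omega]$, with the $w_\omega$ independent variables. On the chart $u_i=1$, each $\sigma_j$ is monic in one of the $w_\omega$, up to an invertible constant matrix. So it is injective, and its cokernel is flat over the corresponding chart of $\PP^{t-1}_{\ZZ[\zeta]}$. Different $j$ involve disjoint sets of variables $w_\omega$. Hence this universal $\cK$ is a resolution of its zeroth cohomology sheaf. That sheaf is killed by the scalars in (\ref{clifford}). By Cramer's rule it is also killed by the maximal minors of the matrix $\big(\sum_{\omega\in\Omega_j,\,i(\omega)=i}w_\omega^p\big)$. These minors thus act as zero on $\mathrm R\Gamma(\cK)$ in the derived category, and this remains true after specializing the $w_\omega$.
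\end{proof}

\begin{proposition}\label{char0}
Assume $\operatorname{char}K=0$, and let $X$ be a standard determinantal variety of dimension $d\ge2$. Then $X$ carries a non-zero Ulrich sheaf. If it satisfies {\rm(N)}, it is strictly Ulrich wild.
\end{proposition}
\begin{proof}
Choose $C_0$ and coordinates as in Section 3. We spread out over a finitely generated subring $R_0\subset K$. We may assume that in every geometric fibre $X$ is integral of dimension $d$ and disjoint from $V(x_0,\dots,x_d)$, and that $C_0$ is integral. If (N) holds, we spread out the normalization of $C_0$ as well, so that no fibre of $C_0$ is rational cuspidal. The ring $R_0$ has a maximal ideal of residue characteristic $p\ge q_0(d,e)$. Let $\fo$ be a valuation ring of $K$ centred there. Its residue field $\kk$ is algebraically closed.

Take $q=p$. Let $m_l$ and $\varphi_0$ be given by Corollary \ref{phi0} for $X_\kk$, and lift $\varphi_0$ to $\fo$. Apply Construction \ref{constr} over $\fo$ to the module $M$ of Lemma \ref{lift}. The resulting $W^i$ are free over $\fo$, and their reductions are filtered by $r$ copies of the $W^i$ of the Frobenius root. So $\varphi_0$ is bijective on them, and Lemma \ref{kernel} gives an Ulrich sheaf on $X$.

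Assume (N). We check (W) for $M\otimes K$, using the same $D$ in both characteristics. The varieties $\cT$ of $X$ and $\cT_\kk$ of $X_\kk$ are the generic and the special fibre of a smooth $\fo$-scheme. Choose a valuation ring $\fo'$ of $L$ centred at the generic point of $\cT_\kk$. By cohomology and base change, $W^{\bar\tau}$ has a free model over $\fo'$ whose reduction is filtered by $r$ copies of the corresponding representation for the Frobenius root. So $\Delta_{W^{\bar\tau}}$ has coefficients in $\fo'$, and it reduces to the $r$-th power of the polynomial considered in Proposition \ref{charp}.

The normalized irreducible factors of $\Delta_{W^{\bar\tau}}$ take the value $1$ at $f=1$. By Gauss's lemma they also have coefficients in $\fo'$. Suppose that each of them is defined over a field of transcendence degree at most $1$ over $K$. Then each reduction is defined over a field of transcendence degree at most $1$ over $\kk$, and so are its normalized irreducible factors. This contradicts Proposition \ref{charp}. Hence (W) holds, and we apply Proposition \ref{criterion}.
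\end{proof}

In characteristic zero, the varieties which do not satisfy (N) can be treated directly.

\begin{proposition}\label{cusp}
Assume $\operatorname{char}K=0$. Let $X$ be an ACM variety of dimension $d\ge2$ which is not of minimal degree and does not satisfy {\rm(N)}. Then $X$ is strictly Ulrich wild.
\end{proposition}
\begin{proof}
We may assume that $X$ spans $\PP^n$, and we have $e\ge3$. Let $\rho:\widetilde X\to X$ be the normalization and $H$ the pull-back of a hyperplane. Cut a resolution $X_d$ of $\widetilde X$ by general hyperplanes of $\PP^n$. This gives smooth varieties $X_d\supset\dots\supset X_1\cong\PP^1$. By Kawamata--Viehweg vanishing, $\Hl^1(\cO_{X_j})$ injects into $\Hl^1(\cO_{X_{j-1}})$ for $j\ge2$. So all these groups vanish, and $\h^0(H)=e+d$. Varieties of minimal degree are normal. Hence $|H|$ embeds $\widetilde X$ as a variety of minimal degree, and $\rho$ is the projection from a non-empty linear space $Z$ disjoint from $\widetilde X$. By the classification in \cite{EH}, $\widetilde X$ is a cone, a smooth rational normal scroll or the Veronese surface.

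\vskip 2mm
\noindent\underline{Case a:} $\widetilde X$ is a cone. Then $X$ is a cone over a hyperplane section $X_0$, and $A=A_0[w]$. The functor $G\mapsto G[w]$ on graded modules gives an exact fully faithful functor $\Ulr(X_0)\to\Ulr(X)$. If $d\ge3$ we conclude by induction.

If $d=2$, the integral curve $X_0$ has arithmetic genus $p_a\ge1$. Take two general line bundles $\cG_1,\cG_2$ of degree $e+p_a-1$ on it. They are Ulrich and non-isomorphic. Put $G_i=\Hl^0_*(\cG_i)$. In every twist, either $\cG_1$ has no $\Hl^0$ or $\cG_2(-1)$ has no $\Hl^1$. Therefore
$$\Ext^1_{A_0}(G_1,G_2)_{-1}\cong\Hl^1(\cG_1^{-1}\otimes\cG_2(-1)),$$
and this space has dimension $e+p_a-1\ge3$. Multiplication by $w$ embeds it in $\Ext^1_A(G_1[w],G_2[w])_0$. So Proposition \ref{pair} applies.

\vskip 2mm
\noindent\underline{Case b:} $\widetilde X$ is a smooth scroll with fibre $F$, and $d\ge3$ or $e\ge5$. On any smooth scroll the line bundles $\cG_1=\cO((e-1)F)$ and $\cG_2=\cO(H-F)$ are Ulrich. Here
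$$\ext^1(\cG_1,\cG_2)=\h^1(H-eF)=de-e-d\ge3.$$
Since $\rho_*$ is exact and fully faithful on torsion-free sheaves, Proposition \ref{pair} applies to $\rho_*\cG_1$ and $\rho_*\cG_2$.

\vskip 2mm
\noindent\underline{Case c:} $\widetilde X$ is a smooth surface and $e\le4$. Then $Z$ is a point, or $e=4$ and $Z$ is a line. A general curve section of $X$ is rational cuspidal and singular. So there is an irreducible curve $\Gamma\subset\widetilde X$ along which $\rho$ is not an immersion. The tangent planes at its points meet $Z$.

Suppose that $Z$ is a point. Then $X$ has $h$-vector $(1,e-2,1)$, so its general curve section has arithmetic genus $1$ and exactly one singular point. Hence $\rho(\Gamma)$ is a line. The map $\Gamma\to\rho(\Gamma)$ is generically injective, so $\Gamma$ is a line too. All the tangent planes along $\Gamma$ then coincide with $\langle\Gamma,Z\rangle$, and $\Gamma^2=1$. None of our surfaces contains such a line.

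Suppose that $Z$ is a line and $\widetilde X$ is the Veronese surface, seen as the set of squares among ternary quadratic forms. The tangent plane at $\ell^2$ consists of the forms divisible by $\ell$. A point of $Z$ lies on at most two tangent planes, so all the forms in $Z$ have rank two. A pencil of such forms is $\langle xy,xz\rangle$ in suitable coordinates. But the projection from this pencil has degree $2$, whereas $\rho$ is birational.

So $\widetilde X$ is a quartic scroll and $X\subset\PP^3$. Take $\cG_1,\cG_2$ as in Case b, and put $G_i=\Hl^0_*(\rho_*\cG_i)$. The module $G_1$ is the cokernel of a $4\times4$ matrix $\mu$ of linear forms. By duality, the transpose of $\mu$ presents $\rho_*(\cG_1^{-1}\otimes\omega_{\widetilde X}(3H))=\rho_*\cG_2$. Hence the kernel of $\mu:\cO(-H)^4\to\cO^4$ on $\widetilde X$ is $\cG_2^{-1}(-H)$. The maps $\cO(-H)^4\to\cG_2$ form a space of dimension $4\h^0(2H-F)=48$. Vanishing on that kernel imposes at most $\h^0(3H-2F)=20$ conditions. Since $G_2$ is torsion-free, each map satisfying them gives a degree zero homomorphism from the submodule $\operatorname{im}\mu\subset A^4$ to $G_2$. As $\dim\Hom_A(A^4,G_2)_0=16$, we get
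$$\dim\Ext^1_A(G_1,G_2)_0\ge48-20-16=12,$$
and Proposition \ref{pair} applies again.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be an integral standard determinantal scheme of dimension at least $2$ which is not of minimal degree. If $\operatorname{char}K>0$, assume also that $X$ is normal or, more generally, that it satisfies {\rm(N)}. Then $X$ is strictly Ulrich wild.
\end{theorem}

\begin{remark}
(1) The schemes of \cite{KM}; Theorem 3.13 are Cohen-Macaulay, connected and regular in codimension one (\cite{KM}; Remark 3.3). So they are normal varieties, and Theorem \ref{main} applies in every characteristic to all those which are not of minimal degree.

(2) The general Kronecker representations of dimension vector $(s,s)$ give, for some $r_0$ and every $s\ge1$, a family of dimension $s^2+1$ of non-isomorphic Ulrich sheaves of rank $sr_0$ with only scalar endomorphisms.

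(3) In positive characteristic the proof only uses that $X$ is an ACM variety satisfying (N).
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
In characteristic zero, combine Propositions \ref{char0} and \ref{cusp}. In characteristic $p$, condition (N) holds by hypothesis or by Remark \ref{normal}. Take the Frobenius root for a power $q\ge q_0(d,e)$ of $p$, and apply Corollary \ref{phi0} and Propositions \ref{charp} and \ref{criterion}.
\end{proof}

\begin{corollary}\label{general}
In any characteristic, let $X\subset\PP^n$ be a general standard determinantal scheme of dimension at least $2$, defined by a matrix with $t\ge2$ rows and entries of positive degree. Then $X$ is strictly Ulrich wild, unless it is a cubic or quartic surface scroll, or a quadric hypersurface with $n\le5$.
\end{corollary}
\begin{proof}
The singular locus of $X$ has codimension at least $c+2$ (\cite{KM}; Section 3), so $X$ is a normal variety. The maximal minors are minimal generators of $I(X)$, and the ideal of a non-degenerate variety of minimal degree is generated by quadrics. So Theorem \ref{main} applies unless $t=2$ and all the entries are linear. That case is \cite{KM}; Corollary 5.6 and Remark 5.5.
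\end{proof}

For linear entries, Corollary \ref{general} contains the wildness assertion of \cite{KM}; Conjecture 6.1 in dimension at least $2$. Curves are dealt with in \cite{KM}; Theorem 5.10.

\section{Final comments and a Conjecture}

The hypothesis on the degree in Theorem \ref{main} cannot be dropped, since linear spaces, smooth quadrics and the cubic surface scroll are of finite representation type. Nor can the hypothesis on the dimension, since smooth plane cubics are tame. Unlike the constructions of \cite{KM}, our method gives no useful control of the ranks of the sheaves.

In positive characteristic we fall short of the full statement. Corollary \ref{phi0} and Lemma \ref{kernel} give Ulrich sheaves without assuming (N). However, we have not proved wildness for the non-normal varieties all of whose integral curve sections are rational cuspidal. On such a curve a high power of the Frobenius kills every line bundle of degree zero, so the proof of Proposition \ref{charp} breaks down. The proof of Proposition \ref{cusp} uses characteristic zero. What remains is the following case of \cite{FPL}; Conjecture 1.

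\begin{conj}
Theorem \ref{main} holds in positive characteristic without condition {\rm(N)}.
\end{conj}

\begin{thebibliography}{HUB}

\bibitem[AK]{AK} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007), 613--666.

\bibitem[An]{An} C. Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009), 859--888.

\bibitem[ESW]{ESW} D. Eisenbud, F.-O. Schreyer and J. Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. 16 (2003), 537--579.

\bibitem[FPL]{FPL} D. Faenzi and J. Pons-Llopis, \emph{The Cohen-Macaulay representation type of projective arithmetically Cohen-Macaulay varieties}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021), Art. 8.

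\bibitem[HUB]{HUB} J. Herzog, B. Ulrich and J. Backelin, \emph{Linear maximal Cohen-Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra 71 (1991), 187--202.

\bibitem[IQS]{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity 27 (2018), 561--593.

\bibitem[IMW]{IMW} S. B. Iyengar, L. Ma and M. E. Walker, \emph{Lim Ulrich sequences and Boij-S\"oderberg cones}, arXiv:2209.03498.

\bibitem[KV]{KV} I. Klep and J. Vol\v{c}i\v{c}, \emph{Free loci of matrix pencils and domains of noncommutative rational functions}, Comment. Math. Helv. 92 (2017), 105--130.

\bibitem[KM]{KM} J. O. Kleppe and R. M. Mir\'o-Roig, \emph{The representation type of determinantal varieties}, arXiv:1803.08303.

\bibitem[Ma]{Ma} L. Ma, \emph{Lim Ulrich sequences and Lech's conjecture}, arXiv:2005.02338.

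\bibitem[Pi]{Pi} J. Pine, \emph{Existence of Ulrich bundles on polarized surfaces and weakly Ulrich bundles on polarized varieties in positive characteristic}, arXiv:2610.28456.

\bibitem[We]{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
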